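\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\title{An Elementary Proof of Orthogonal Polynomial Self-Duality\\ for Multi-Species SEP$(2j)$ and Multi-Species IRW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhou's theorem that products of multivariate Krawtchouk polynomials are self-duality functions for the multi-species symmetric exclusion process SEP$(2j)$ on a finite graph. A Krawtchouk polynomial is an average over the ways of pairing the particles of one configuration with those of another, and exchanging two particles produces the same pairs as exchanging their partners. The proof needs no Lie algebra, reversible measure, orthogonality relation or auxiliary process, and it puts no reality or positivity condition on the parameters. Partial pairings give the companion theorem for Charlier polynomials and the multi-species independent random walker process (IRW).

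\medskip
\noindent\emph{Key words:} orthogonal duality; multi-species SEP$(2j)$; multi-species IRW; multivariate Krawtchouk polynomials

\noindent\emph{2020 Mathematics Subject Classification:} 60K35
\end{abstract}

\section{Introduction}

Self-duality allows one to compute observables of a large particle system by following a few dual particles. It is especially convenient when the duality functions are orthogonal for a reversible measure. With one species of particles, such functions are products of Krawtchouk polynomials for the SEP$(2j)$ and of Charlier polynomials for the IRW. They have been derived from recurrence relations \cite{FG}, generating functions \cite{RS1}, unitary intertwiners \cite{Gro} and unitary symmetries \cite{CFGGR}. Zhou \cite{Zhou} proved the multi-species version, in which the duality functions of the SEP$(2j)$ are products of the multivariate Krawtchouk polynomials of Griffiths \cite{Gri}. That proof constructs two $*$-representations of $\mathfrak{sl}_{n+1}$, shows with the help of Iliev's results \cite{Ili} that the polynomials form the kernel of a unitary intertwiner, expresses the generator through a Casimir element in both representations, and applies a general theorem of Groenevelt \cite{Gro}. A subfamily of these duality functions also arises as the limit $q\to1$ of a quantum group construction for the multi-species ASEP \cite{FKZ}.

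Our main purpose is to prove Zhou's theorem for the SEP$(2j)$ directly from the definitions. The whole argument consists of Lemma~\ref{lem:K}, which expands the generating function of the polynomials, and Theorem~\ref{thm:SEP}, whose proof swaps two letters in a product. Lemma~\ref{lem:K} is known in an equivalent form, see Diaconis and Griffiths \cite[Sections~2.1 and~2.3]{DG}, and we include its proof. The idea of ordering the particles at a site and averaging over the orderings is also not new. Giardin\`a, Kurchan, Redig and Vafayi \cite{GKRV} view the SEP$(2j)$ as an exclusion process on a ladder graph, and Kuan's stochastic fusion \cite{Kuan} is a general construction of this kind. Closest to the present paper is the work of Redig and Sau \cite[Theorem~5.4]{RS2}, who obtain factorized self-dualities for one species by transporting self-dualities of the ladder process through intertwining relations. Here we use a random ordering only to evaluate one term of the generator. As a result there is no second process to construct, no intertwining relation to check, and no earlier duality to quote.

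We also treat the second theorem of \cite{Zhou}, on the multi-species IRW. As noted there, it can be reduced to the case of one species. For completeness we prove it from scratch, combining the classical combinatorial reading of Charlier polynomials (see, e.g., \cite{LY}) with the labelled-particle argument of \cite[Section~2]{FJRW}.

Section~\ref{sec:2} fixes the meaning of self-duality. Section~\ref{sec:3} deals with the multi-species SEP$(2j)$, and Section~\ref{sec:4} with the multi-species IRW.

\section{Background}\label{sec:2}

Throughout, $G=(V,E)$ is a finite undirected graph with $V=\{1,\dots,L\}$, and $n\ge1$ is the number of species.

\begin{Definition}
A Markov process on a state space $\mathcal{S}$ is \emph{self-dual} with respect to $D\colon\mathcal{S}\times\mathcal{S}\to\mathbb{C}$ if
\begin{equation}\label{eq:dual}
\E_\xi[D(\xi_t,\eta)]=\E_\eta[D(\xi,\eta_t)]\qquad\text{for all }\xi,\eta\in\mathcal{S},\ t\ge0,
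\end{equation}
where $\xi_t$ and $\eta_t$ denote the process started from $\xi$ and from $\eta$.
\end{Definition}

If $\mathcal{S}$ is finite and the generator is $\mathcal{L}$, then \eqref{eq:dual} follows from
\begin{equation}\label{eq:gendual}
[\mathcal{L}D(\cdot,\eta)](\xi)=[\mathcal{L}D(\xi,\cdot)](\eta)\qquad\text{for all }\xi,\eta\in\mathcal{S}.
\end{equation}
Indeed, \eqref{eq:gendual} is the matrix identity $\mathcal{L}D=D\mathcal{L}^{\rm T}$. It gives ${\rm e}^{t\mathcal{L}}D=D({\rm e}^{t\mathcal{L}})^{\rm T}$, which is \eqref{eq:dual}.

\section{Multi-species SEP$(2j)$ and random listings}\label{sec:3}

Put $m=2j\in\mathbb{N}$. We count holes as particles of species $0$, so that every site carries exactly $m$ particles. The state of a site is an element of
\[
\Omega_m=\big\{\xi=(\xi_0,\dots,\xi_n)\in\mathbb{N}_0^{n+1}\colon \xi_0+\dots+\xi_n=m\big\},
\]
and a configuration is a family $\xi=(\xi^x)_{x\in V}\in\Omega_m^V$.

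\begin{Definition}\label{def:SEP}
The multi-species SEP$(2j)$ on $G$ has generator $\mathcal{L}=\sum_{\{x,y\}\in E}\mathcal{L}_{x,y}$, where
\begin{equation}\label{eq:gen}
\mathcal{L}_{x,y}f(\xi)=\sum_{k,l=0}^n\xi^x_l\xi^y_k\big[f\big(\xi^{x,y}_{l,k}\big)-f(\xi)\big].
\end{equation}
Here $\xi^{x,y}_{l,k}$ is the result of exchanging a particle of species $l$ at $x$ with a particle of species $k$ at $y$. Terms with rate zero are omitted.
\end{Definition}

The terms with $k=l$ vanish, and grouping $(k,l)$ with $(l,k)$ gives the generator as written in \cite[Definition~3.1]{Zhou}.

\subsection{Multivariate Krawtchouk polynomials and random listings}

For $\xi\in\Omega_m$, write $\binom{m}{\xi}=\frac{m!}{\xi_0!\cdots\xi_n!}$.

\begin{Definition}[\cite{Gri}]\label{def:K}
Let $U=(u_{kl})_{0\le k,l\le n}$ be a complex matrix with $u_{k0}=1$ for all $k$. The multivariate Krawtchouk polynomials $K(\xi,\eta)$, for $\xi,\eta\in\Omega_m$, are determined by
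\begin{equation}\label{eq:K}
\sum_{\xi\in\Omega_m}\binom{m}{\xi}K(\xi,\eta)z_1^{\xi_1}\cdots z_n^{\xi_n}=\prod_{k=0}^n\bigg(1+\sum_{l=1}^nu_{kl}z_l\bigg)^{\eta_k}.
\end{equation}
\end{Definition}

In \cite{Ili,Zhou}, the matrix $U$ is part of a tuple $\kappa=(\nu,P,\hat P,U)$ from a set $\mathcal{K}_n$. This means that $P=\operatorname{diag}(p_0,\dots,p_n)$ and $\hat P=\operatorname{diag}(\hat p_0,\dots,\hat p_n)$ with $p_0=\hat p_0=1/\nu$, that $u_{k0}=u_{0k}=1$ for all $k$, and that
\begin{equation}\label{eq:kappa}
\nu PU\hat PU^{\rm T}=I_{n+1}.
\end{equation}
These extra conditions matter for orthogonality only.

A \emph{listing} of $\xi\in\Omega_m$ is a word $a=(a_1,\dots,a_m)$ in which each letter $i\in\{0,\dots,n\}$ occurs $\xi_i$ times. In this case we write $[a]=\xi$. There are $\binom{m}{\xi}$ listings of $\xi$, and a \emph{random listing} is one chosen uniformly among them. We pair two words letter by letter and give them the weight
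\[
W(a,b)=\prod_{s=1}^m u_{b_sa_s}.
\]

\begin{Lemma}\label{lem:K}
Let $a$, $b$ be fixed listings of $\xi,\eta\in\Omega_m$, and let $A$, $B$ be random listings of $\xi$, $\eta$. Then
\[
K(\xi,\eta)=\E\,W(A,b)=\E\,W(a,B).
\]
\end{Lemma}

\begin{proof}
With $z_0=1$, the right-hand side of \eqref{eq:K} is
\[
\prod_{s=1}^m\sum_{l=0}^nu_{b_sl}z_l=\sum_{c\in\{0,\dots,n\}^m}W(c,b)\,z_{c_1}\cdots z_{c_m}.
\]
Comparing coefficients gives $\binom{m}{\xi}K(\xi,\eta)=\sum_{[c]=\xi}W(c,b)$, which is the first equality. If $\pi$ is a uniform permutation of $\{1,\dots,m\}$, then $a\circ\pi$ and $b\circ\pi^{-1}$ are random listings of $\xi$ and $\eta$. The second equality follows because $W(a\circ\pi,b)=W(a,b\circ\pi^{-1})$.
\end{proof}

The lemma also yields the known orthogonality relations \cite{Gri,Ili} for the multinomial weights $w_p(\xi)=\binom{m}{\xi}\prod_ip_i^{\xi_i}$. We record this because it explains the term ``orthogonal duality''. It is not used in the proof of self-duality.

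\begin{Proposition}\label{prop:orth}
Let $\kappa\in\mathcal{K}_n$, and suppose that $p$ and $\hat p$ are probability vectors. For $\eta,\zeta\in\Omega_m$,
\[
\sum_{\xi\in\Omega_m}w_{\hat p}(\xi)K(\xi,\eta)K(\xi,\zeta)=\frac{p_0^m\delta_{\eta,\zeta}}{w_p(\eta)},\qquad
\sum_{\xi\in\Omega_m}w_{p}(\xi)K(\eta,\xi)K(\zeta,\xi)=\frac{p_0^m\delta_{\eta,\zeta}}{w_{\hat p}(\eta)}.
\]
\end{Proposition}

\begin{proof}
Take independent words $A$, $B$, $B'$, where $A$ has $m$ i.i.d.\ letters of law $\hat p$, and $B$, $B'$ are random listings of $\eta$, $\zeta$. Then $[A]$ has law $w_{\hat p}$, and \eqref{eq:kappa} says that $U\hat PU^{\rm T}=p_0P^{-1}$. By Lemma~\ref{lem:K}, the first sum equals
\[
\E[W(A,B)W(A,B')]=\E\prod_{s=1}^m\big(U\hat PU^{\rm T}\big)_{B_sB'_s}=\frac{p_0^m\,\mathbb{P}(B=B')}{\prod_ip_i^{\eta_i}}=\frac{p_0^m\delta_{\eta,\zeta}}{w_p(\eta)}.
\]
The second sum is evaluated in the same way from $U^{\rm T}PU=p_0\hat P^{-1}$, which also follows from \eqref{eq:kappa}.
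\end{proof}

\subsection{Self-duality of the multi-species SEP$(2j)$}

We can now prove the main theorem. The statement in \cite{Zhou} is the case where $\kappa\in\mathcal{K}_n$, the matrix $U$ is real, and $p$, $\hat p$ are probability vectors.

\begin{Theorem}\label{thm:SEP}
For every matrix $U$ as in Definition~{\rm\ref{def:K}}, and in particular for every $\kappa\in\mathcal{K}_n$, the multi-species ${\rm SEP}(2j)$ is self-dual with respect to
\[
D(\xi,\eta)=\prod_{x\in V}K(\xi^x,\eta^x).
\]
\end{Theorem}

\begin{proof}
It is enough to check \eqref{eq:gendual} for each $\mathcal{L}_{x,y}$. Fix $\xi$, $\eta$ and an edge $\{x,y\}$, and put $R=\prod_{v\ne x,y}K(\xi^v,\eta^v)$. Let $A$, $A'$, $B$, $B'$ be independent random listings of $\xi^x$, $\xi^y$, $\eta^x$, $\eta^y$. Exchange the first letters of $A$ and $A'$ to obtain $\tilde A$, $\tilde A'$, and those of $B$ and $B'$ to obtain $\tilde B$, $\tilde B'$.

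The event $\{A_1=l,\,A'_1=k\}$ has probability $\xi^x_l\xi^y_k/m^2$, and on this event $[\tilde A]$ and $[\tilde A']$ are the states of $x$ and $y$ in $\xi^{x,y}_{l,k}$. Hence \eqref{eq:gen} gives
\begin{align*}
[\mathcal{L}_{x,y}D(\cdot,\eta)](\xi)
&=m^2R\,\E\big[K([\tilde A],\eta^x)\,K([\tilde A'],\eta^y)\big]-m^2D(\xi,\eta)\\
&=m^2R\,\E\big[W(\tilde A,B)\,W(\tilde A',B')\big]-m^2D(\xi,\eta),
\end{align*}
where the second line is Lemma~\ref{lem:K} applied conditionally on $(A,A')$. In the same way, conditioning on $(B,B')$,
\[
[\mathcal{L}_{x,y}D(\xi,\cdot)](\eta)=m^2R\,\E\big[W(A,\tilde B)\,W(A',\tilde B')\big]-m^2D(\xi,\eta).
\]
The two expectations agree, because for every outcome
\[
W(\tilde A,B)\,W(\tilde A',B')=u_{B_1A'_1}\,u_{B'_1A_1}\prod_{s=2}^mu_{B_sA_s}\,u_{B'_sA'_s}=W(A,\tilde B)\,W(A',\tilde B').\qedhere
\]
\end{proof}

\begin{Remark}
The word $\tilde A$ need not be a random listing of $[\tilde A]$, since the letter that has just arrived stands in first place. This is harmless, because Lemma~\ref{lem:K} requires only one of the two words to be random.
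\end{Remark}

\begin{Remark}
Since the proof works edge by edge, each $\mathcal{L}_{x,y}$ may be multiplied by an arbitrary conductance. The capacity may also depend on the site. If $x$ carries $m_x\ge1$ particles, define the factor of $D$ at $x$ by \eqref{eq:K} with $m=m_x$, use words of length $m_x$ at that site, and replace $m^2$ by $m_xm_y$ in the proof.
\end{Remark}

\section{Multi-species IRW and partial matchings}\label{sec:4}

A configuration is now a family $\xi=(\xi^x_i)$ of non-negative integers, where $x\in V$ and $1\le i\le n$. There are no holes, and a site may carry any finite number of particles.

\begin{Definition}
The multi-species IRW on $G$ has generator
\[
\mathcal{L}f(\xi)=\sum_{\{x,y\}\in E}\sum_{i=1}^n\Big(\xi^x_i\big[f\big(\xi_i^{x,y}\big)-f(\xi)\big]+\xi^y_i\big[f\big(\xi_i^{y,x}\big)-f(\xi)\big]\Big),
\]
where $\xi_i^{x,y}$ is the result of moving one particle of species $i$ from $x$ to $y$.
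\end{Definition}

Thus the particles keep their species and perform independent random walks, crossing each adjacent edge at rate $1$. The generator of one walk is a symmetric matrix, so its transition probabilities satisfy $q_t(x,y)=q_t(y,x)$.

\subsection{The Charlier polynomials and partial matchings}

For $\lambda>0$ and $r,s\in\mathbb{N}_0$, the Charlier polynomials are
\begin{equation}\label{eq:C}
C_r(s,\lambda)={}_2F_0\big(-r,-s;\,-\,;-\lambda^{-1}\big)=\sum_{k\ge0}k!\binom{r}{k}\binom{s}{k}\big(-\lambda^{-1}\big)^k.
\end{equation}
They are the orthogonal polynomials of the Poisson law with mean $\lambda$. With the normalization of \cite{Zhou}, set
\begin{equation}\label{eq:DIRW}
D_\lambda(\xi,\eta)=\prod_{x\in V}\prod_{i=1}^n{\rm e}^{\lambda}C_{\xi^x_i}(\eta^x_i,\lambda).
\end{equation}

Label the particles of $\xi$ and of $\eta$. Write $x_\alpha$ for the site of a particle $\alpha$ of $\xi$, and $y_\beta$ for the site of a particle $\beta$ of $\eta$. A \emph{partial matching} is a set $M$, possibly empty, of pairs $(\alpha,\beta)$ of particles of equal species in which no particle is used twice.

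\begin{Lemma}\label{lem:C}
With the sum running over all partial matchings,
\[
D_\lambda(\xi,\eta)={\rm e}^{nL\lambda}\sum_M\big(-\lambda^{-1}\big)^{|M|}\prod_{(\alpha,\beta)\in M}\mathbf{1}\{x_\alpha=y_\beta\}.
\]
\end{Lemma}

\begin{proof}
A matching contributes only if each of its pairs lies at a single site. Such a matching amounts to a separate choice, for each site $x$ and species $i$, of disjoint pairs between a set of $r=\xi^x_i$ particles and a set of $s=\eta^x_i$ particles. There are $k!\binom{r}{k}\binom{s}{k}$ choices with $k$ pairs, so the sum factorizes into the sums \eqref{eq:C}.
\end{proof}

\subsection{Self-duality of the multi-species IRW}

\begin{Theorem}
For every $\lambda>0$, the multi-species IRW is self-dual with respect to the function $D_\lambda$ in \eqref{eq:DIRW}.
\end{Theorem}

\begin{proof}
The set of partial matchings depends only on the labels and species of the particles, so it does not change when they move. Different pairs of a matching involve different walkers, which are independent. Lemma~\ref{lem:C} therefore gives
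\[
\E_\xi[D_\lambda(\xi_t,\eta)]={\rm e}^{nL\lambda}\sum_M\big(-\lambda^{-1}\big)^{|M|}\prod_{(\alpha,\beta)\in M}q_t(x_\alpha,y_\beta).
\]
For $\E_\eta[D_\lambda(\xi,\eta_t)]$ we get the same expression with $q_t(y_\beta,x_\alpha)$ in place of $q_t(x_\alpha,y_\beta)$. The two are equal because $q_t$ is symmetric.
\end{proof}

\end{document}
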